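\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{DISTRIBUTED SOURCES, ACCELERATED UNIVERSE AND THE TOPOLOGY OF SPACE}

\bigskip

Potential flows of free distributed sources, with uniform intensity and density, are coupled to the Einstein equations without any symmetry. It is proved that all long-wavelength states of a closed Universe relax to de Sitter expansion if and only if space carries no metric of positive scalar curvature.

\bigskip

Distributed sources (DS) are flows in which each fluid element carries its own rate of volume expansion. They were introduced in fluid dynamics by Novikov [1], who gave their relativistic form in Ref.~2. The main result of Ref.~2 is that free DS of intensity $\sigma$ make a homogeneous isotropic Universe expand exponentially, as a cosmological constant (CC) equal to $\sigma^2/3$ would. Homogeneous models with a vacuum term depending on $\sigma$ followed [3, 4]. Related theories of matter creation [5, 6] have been studied for homogeneous backgrounds and their linear perturbations (see Ref.~7 and references therein). Constant expansion is also enforced by the cuscuton field [8] with a linear potential. The constraint, evolution and lapse equations of that theory were derived in Ref.~9, which is the closest earlier work. We know of no published theorem on the global behavior of their solutions without symmetry.

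Much more is known for a true CC. De Sitter expansion attracts expanding homogeneous models other than those of positive curvature [10], and it is nonlinearly stable [11], in a local form valid for every topology [12]. A class of large data on manifolds without positive scalar curvature (PSC) is treated in Ref.~13. Absence of PSC is also known to obstruct recollapse [14, 15]. These results do not settle the question for DS, whose pressure is not given in advance and is found from an elliptic equation over the whole space.

This Note determines when the equivalence of DS and CC survives inhomogeneity. Without PSC it holds for all long-wavelength data, however large the shear. On every other closed manifold it fails: some data arbitrarily close to de Sitter curvature end in a singularity.

\bigskip

We set the velocity of light and $8\pi G$ equal to 1. Free DS with 4-velocity $u^i$ and proper time $s$ obey [2]:
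\begin{equation}
\sigma=u^i_{;i},\qquad d\sigma/ds=0. \tag{1}
\end{equation}
In Ref.~2 creation of particles enters as an additional pressure. Accordingly, we close the model by the Einstein equations without CC:
\begin{equation}
G_{ik}=(\rho+p)u_iu_k+p\,\mathbf g_{ik}. \tag{2}
\end{equation}
Here $p$ is the total pressure. As in an incompressible fluid, it is fixed by (1) and not by an equation of state. We consider potential flows, orthogonal to copies of a closed connected 3-manifold $M$:
\begin{equation}
\mathbf g=-N^2dt^2+g,\qquad u=N^{-1}\partial_t,\qquad \partial_tg=2Ng\,(\sigma/3+\Sigma). \tag{3}
\end{equation}
The shear $\Sigma$ is a self-adjoint trace-free endomorphism, and $|\Sigma|^2=\tr\Sigma^2$. With $w=N(\rho+p)$, and with $d$ the differential on $M$, conservation of energy and momentum reads:
\begin{equation}
\partial_t\rho=-\sigma w,\qquad dw=N\,d\rho. \tag{4}
\end{equation}

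Only uniform intensity can imitate a CC. Indeed, let $\sigma>0$, let all flow lines have infinite proper time, and let $y=\rho-\sigma^2/3\to0$ uniformly. By (4), the form $\beta=d\rho-y\,d\log\sigma$ satisfies $\partial_t\beta=-\sigma N(\beta+y\,d\log\sigma)$. So $\beta$ and $d\rho$ are bounded and tend to zero pointwise. Hence $\lim\rho=\sigma^2/3$ is constant. We therefore take $\sigma$ constant and choose the unit of length so that $\sigma=3$.

Now (4) gives $\partial_td\rho=-3N\,d\rho$, so a uniform density stays uniform, and $w$ is then uniform too. We treat this case only. (Otherwise (4) imposes $dN\wedge d\rho=0$ in addition to the elliptic equation for $N$.) The geometry, shear and pressure remain inhomogeneous. With $\kappa(t)=3-\rho$, equations (1) and (2) are equivalent to (compare Ref.~9):
\begin{gather}
R_g=|\Sigma|^2-2\kappa,\qquad \dv\Sigma=0, \tag{5}\\
\begin{gathered}
\partial_tg=2Ng(1+\Sigma),\qquad \partial_t\kappa=3w,\\
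\partial_t\Sigma=-3N\Sigma+(\nabla^2N-N\Ric)^\circ,
\end{gathered} \tag{6}\\
-\Delta N+(|\Sigma|^2+\kappa)N=-\tfrac32w,\qquad \int(N-1)\,dV_g=0. \tag{7}
\end{gather}
Here $R_g$ is the scalar curvature, and $^\circ$ is the symmetric trace-free part with one index raised. The lapse problem (7) determines both $N$ and the constant $w$. It consists of the Raychaudhuri equation and a choice of the parameter $t$. The volume is then proportional to $e^{3t}$, and we make it equal to $e^{3t}$.

Initial data are smooth pairs $(g_0,\Sigma_0)$ satisfying (5) with some constant $\kappa$. Fix a reference metric on $M$, with connection $D$ and Sobolev norms $\|\cdot\|_m$. Let $\mathcal D(B,\ell)$ be the set of data with volume $\ell^3\ge1$ for which $\gamma_0=\ell^{-2}g_0$ satisfies:
\begin{equation}
\|\gamma_0\|_{101}+\|\gamma_0^{-1}\|_{C^0}+\|\Sigma_0\|_{100}\le B. \tag{8}
\end{equation}
Large $\ell$ means that the data vary on scales much longer than the Hubble radius. The initial time is $t_0=\log\ell$, and we put $\tau=t-t_0$.

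We say that data \emph{relax} if they generate a unique smooth solution with $N>0$ for all $t\ge t_0$, all causal geodesics are future complete, and in every $C^j$ norm:
\begin{equation}
\begin{gathered}
e^{-2t}g=\gamma_\infty+O(e^{-2t}),\qquad N=1+O(e^{-2t}),\qquad \Sigma=O(e^{-2t}),\\
\rho=3+\tfrac12R_\infty e^{-2t}+O(e^{-4t}),\qquad p=-3-\tfrac16R_\infty e^{-2t}+O(e^{-4t}).
\end{gathered} \tag{9}
\end{equation}
Here $\gamma_\infty$ is a metric of constant scalar curvature $R_\infty$. By (2) and the Gauss and Codazzi equations, the full curvature tensor then tends to that of de Sitter space with CC equal to $\sigma^2/3$.

\medskip
\textbf{Theorem 1.} \emph{If $M$ has no PSC metric, then for every $B$ there is $\ell_0$ such that all data in $\mathcal D(B,\ell)$ with $\ell\ge\ell_0$ relax.}

\medskip
\textbf{Theorem 2.} \emph{If $M$ has a PSC metric, there are $B$ and $T$ with the following property. For all large $\ell$, the set $\mathcal D(B,\ell)$ contains data with $\Sigma_0=O(1/\ell)$ whose solution is smooth with $N>0$ for $0\le\tau<\tau_*$, where $0<\tau_*<T$. As $\tau\to\tau_*$, the density stays bounded, while $p\to+\infty$ along some flow line in finite proper time.}

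\medskip
\textbf{Theorem 3.} \emph{On any $M$, let $\bar\gamma$ have unit volume and constant scalar curvature $\bar R$, where $\bar R/2$ is not a positive eigenvalue of $-\Delta_{\bar\gamma}$. For every $B$ there are $\eta>0$ and $\ell_0$ such that data in $\mathcal D(B,\ell)$ relax whenever $\ell\ge\ell_0$ and $\|\gamma_0-\bar\gamma\|_{C^6}+\ell\|\Sigma_0\|_{C^6}\le\eta$. If $\bar R>0$, these solutions have $\rho>|p|$.}

\medskip
Theorem 1 covers, for example, the torus and all closed hyperbolic manifolds [16, 17]. Theorem 3 covers all spherical space forms except $S^3$ itself, because a nontrivial group acting freely on $S^3$ leaves no linear function invariant. Below we use the Sobolev and Moser inequalities and standard elliptic estimates [18] without further reference.

\bigskip

We begin with local existence. The sign of $N$ plays no role here.

\medskip
\textbf{Lemma 1.} \emph{If (7) is uniquely solvable for the data, then (5) - (7) has a unique smooth local solution, which depends continuously on the data. It continues as long as $\|g\|_4$, $\|g^{-1}\|_{C^0}$, $\|\Sigma\|_3$, $|\kappa|$ and the norm of the inverse of the linear problem (7) stay bounded.}

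\medskip
Following the idea of Ref.~19, introduce a 1-form $Z$, zero initially, and replace the equation for $\Sigma$ by:
\begin{equation}
\partial_t\Sigma=-3N\Sigma+(\nabla^2N-N\Ric-N\nabla Z)^\circ,\qquad \partial_tZ=-3N\dv\Sigma. \tag{10}
\end{equation}
Write $\simeq$ for equality up to terms of lower order. We have:
\begin{equation}
\Ric_{ij}\simeq-\tfrac12g^{ab}D_aD_bg_{ij}+D_{(i}\Gamma_{j)},\qquad \Gamma_j=g^{ab}(D_ag_{bj}-\tfrac12D_jg_{ab}), \tag{11}
\end{equation}
and $\partial_t\Gamma\simeq2N\dv\Sigma$. In the variables $J=Dg$ and $V=\Gamma+Z$ the principal part is
\[
\partial_tJ\simeq2ND\Sigma,\qquad \partial_t\Sigma\simeq N(\tfrac12g^{ab}D_aJ_b-DV)^\circ,\qquad \partial_tV\simeq-N\dv\Sigma .
\]
This is symmetric hyperbolic, with energy density $\frac14|J|^2+|\Sigma|^2+|V|^2$. Conjugation by the square root of $g$ places $\Sigma$ in a fixed bundle and adds only lower-order terms.

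The equations contain $N$ with at most two derivatives. For $m\ge3$, problem (7) maps $(g,J,\Sigma,\kappa)\in H^m$ smoothly to $(N,w)\in H^{m+2}\times\mathbb R$, with a bound linear in the highest norm. For data bounded in $H^3$ this map is also Lipschitz from $L^2$ to $H^2\times\mathbb R$. So the nonlocal terms are of order zero, and the usual iteration for symmetric hyperbolic systems [20] gives existence, uniqueness, continuity and the continuation criterion. The difference $J-Dg$ obeys a homogeneous linear ordinary differential equation and stays zero.

It remains to propagate $\mathcal H=R_g-|\Sigma|^2+2\kappa$ and $\mathcal M=\dv\Sigma$. From the variation formulas for the scalar curvature and the connection, the Bianchi identity and (7), we get:
\begin{equation}
\begin{aligned}
\partial_t\mathcal H&=2N\dv\mathcal M+4\langle dN,\mathcal M\rangle-2N\mathcal H+2N\langle\Sigma,\nabla Z\rangle,\\
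\partial_t\mathcal M&=-\dv\big(N(\nabla Z)^\circ\big)-\tfrac16N\,d\mathcal H+\tfrac13\mathcal H\,dN-3N\mathcal M .
\end{aligned} \tag{12}
\end{equation}
For $\mathcal K=\mathcal H+\dv Z$ this gives $\partial_t\mathcal K\simeq-N\dv\mathcal M$ and $\partial_t\mathcal M\simeq-\frac12N\Delta Z-\frac16N\,d\mathcal K$. The principal terms cancel in the time derivative of $\int(6|\mathcal M|^2+\mathcal K^2+|\nabla Z|^2+|Z|^2)\,dV_g$. By Gronwall's inequality this integral stays zero. Lemma 1 is proved.

\bigskip

For global estimates we use conformal variables [21]:
\begin{equation}
g=e^{2t}\gamma,\quad \gamma=\phi^4h,\quad dV_h=dV_{\gamma_0},\quad W=\phi^6\Sigma,\quad k=e^{2t}\kappa. \tag{13}
\end{equation}
Put also $F=e^{2t}\tr W^2$, $Q=F\phi^{-12}$ and $\nu=1+|k|$. A subscript 0 marks initial values, so that $\phi_0=1$ and $W_0=\Sigma_0$. The equations become:
\begin{gather}
\begin{gathered}
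\partial_t\log\phi=\tfrac12(N-1),\qquad \partial_th=2N\phi^{-6}hW,\qquad \dv_hW=0,\\
\partial_tW=-3W+e^{-2t}\phi^6(\nabla^2N-N\Ric)^\circ_\gamma,
\end{gathered} \tag{14}\\
-8\Delta_h\phi+R_h\phi-F\phi^{-7}+2k\phi^5=0,\qquad \int\phi^6dV_h=1, \tag{15}\\
-\Delta_\gamma N+(Q+k)N=c,\qquad \int N\,dV_\gamma=1. \tag{16}
\end{gather}
Here $c=-\frac32e^{2t}w$. The Lichnerowicz equation (15) says that $R_\gamma=Q-2k$, so the potential in (16) also equals $R_\gamma+3k$.

When the shear is of order one, $k$ is of order $\ell^2$. We therefore need estimates that are uniform in $k$. Let $m\ge3$. Suppose that $k$ is bounded below, and that $\|h\|_{C^2}$, $\|h^{-1}\|_{C^0}$, $\|\log\phi\|_{C^1}$ and $\|F\|_{C^1}/\nu$ are bounded. Then:
\begin{equation}
\|\phi\|_{m+1}^2+\nu\|\phi\|_m^2\le C\big(\|h\|_{m+1}^2+\nu^{-1}\|F\|_m^2+\nu\big). \tag{17}
\end{equation}
To see this, apply $D^m$ to (15) and integrate against $D^m\phi$. After one integration by parts, the first two terms control $\|D^{m+1}\phi\|_0^2$ with an error $C(\|h\|_{m+1}+\|\phi\|_m)\|\phi\|_{m+1}$. The derivative of the last two terms is $(7F\phi^{-8}+10k\phi^4)D^m\phi$, plus a remainder of $L^2$ norm at most $C(\|F\|_m+\nu\|\phi\|_{m-1})$. The coefficient of $D^m\phi$ is at least $\nu/C-C$. Interpolation and Young's inequality give (17).

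The same argument applies to (16) with the potential $R_\gamma+3k$, and the term $3kN$ leaves no remainder. So, if $k$ is bounded below and $\|\gamma\|_{C^2}$, $\|\gamma^{-1}\|_{C^0}$ and $\|N\|_{C^1}$ are bounded, then:
\begin{equation}
\|N\|_{m+1}\le C\|\gamma\|_{m+1}. \tag{18}
\end{equation}

Define a low norm and a high norm by
\[
S=\|h\|_{C^3}+\|h^{-1}\|_{C^0}+\|\log\phi\|_{C^3}+\|N\|_{C^3},\qquad X_m=\|h\|_{m+1}+e^t\|W\|_m ,
\]
and let $N_-$ be the negative part of $N$.

\medskip
\textbf{Lemma 2.} \emph{Suppose that on $[t_0,t_1]$ we have $S\le A$, $k\ge-A$ and $\int(\|W\|_{C^1}+\max N_-)\,dt\le A$. Then, with $C$ depending only on $A$ and $m\ge3$:}
\begin{equation}
X_m+\|\phi\|_{m+1}+\|N\|_{m+1}\le CX_m(t_0). \tag{19}
\end{equation}

From $F=\phi^{12}(R_\gamma+2k)$ we have:
\begin{equation}
\|F\|_{C^1}\le C\nu,\qquad \|W\|_{C^0}\le Ce^{-t}\nu^{1/2},\qquad \nu\le CX_m^2. \tag{20}
\end{equation}
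Hence $\|F\|_m\le C\nu^{1/2}X_m$, and (17) and (18) give $\|\phi\|_{m+1}+\|N\|_{m+1}\le CX_m$.

By (11) and the conformal transformation law for $\Ric$, the source of $W$ in (14) equals $e^{-2t}$ times
\[
h^{il}\big(\tfrac12N\phi^2h^{ab}D_aD_bh_{lj}+D_{(l}Y_{j)}\big)+f\delta^i_j+P^i_j .
\]
Here $f$ is a scalar, while $Y$ and $P$ are smooth functions of $h,\phi,N$ and their first derivatives. In particular $\|Y\|_m+\|P\|_m\le CX_m$. Consider the energy
\[
\mathcal E=1+\sum_{r\le m}\int\big(4e^{2t}\phi^{-8}|D^rW|^2+|DD^rh|^2\big).
\]
The measure and the $r$ indices of $D^r$ refer to the reference metric, and all other indices are contracted with $h$. Then $\mathcal E$ is comparable to $X_m^2$. Its time derivative has the following parts.

(a) The weight $e^{2t}\phi^{-8}$ and the term $-3W$ multiply the first integrand by $2-4(N-1)-6=-4N$. Thus no smallness of $N-1$ is needed.

(b) The two principal terms both have the coefficient $4N\phi^{-6}$. They cancel after integration by parts, with an error $C\|W\|_mX_m$.

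(c) The term with $f$ vanishes, because $\tr D^rW=0$.

(d) In the term with $Y$ we move one derivative onto $D^rW$. Since $\dv_hW=0$, the divergence of $D^rW$ on either index of $W$ has $L^2$ norm at most $C(\|W\|_m+\|W\|_{C^1}X_m)$.

(e) The commutators, the term with $P$ and the terms with $\partial_th$ in the contractions are bounded by $C(\|W\|_m+\|W\|_{C^1}X_m)X_m$.

Since $\|W\|_m\le e^{-t}X_m$, we get $\partial_t\mathcal E\le C(e^{-t}+\|W\|_{C^1}+\max N_-)\,\mathcal E$. This proves Lemma 2.

\bigskip

Topology enters through one observation: \emph{if $M$ has no PSC metric, then $k\ge0$}, since otherwise $R_\gamma=Q-2k>0$. For $k\ge0$ the operator in (16) is coercive on functions of zero mean. So (16) is uniquely solvable, with inverse controlled by the Poincar\'e inequality. The solution is positive. It is 1 if $Q+k\equiv0$, and otherwise it is a multiple of $(-\Delta_\gamma+Q+k)^{-1}1>0$, with $c>0$. The sign of $k$ also gives bounds without any smallness.

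\medskip
\textbf{Lemma 3.} \emph{Let $h$ have unit volume, and let $\phi>0$ and $N$ solve (15) and (16) with $k\ge0$ and $F\ge0$. Suppose that:}
\begin{equation}
\|h\|_{C^6}+\|h^{-1}\|_{C^0}\le C_0,\qquad \|F\|_{C^6}\le C_0(1+\min F). \tag{21}
\end{equation}
\emph{Then $S\le C_1$, where $C_1$ depends only on $C_0$.}

\medskip
The normalization gives $\min\phi\le1\le\max\phi$. Evaluating (15) at the extrema of $\phi$, we find
\[
k(\max\phi)^4\le C(1+\min F),\qquad \min F\le(2k+C)(\min\phi)^8 .
\]
So $\nu$ is comparable to $1+\min F$. Fix a large $k_1$, depending only on $C_0$.

If $k\ge k_1$, these inequalities bound $\log\phi$. At a maximum of $|d\phi|^2$, Bochner's formula and (15) give $(10k\phi^4-C)|d\phi|^2\le C\nu|d\phi|$. So $d\phi$ is bounded.

If $k\le k_1$, then $F$ is bounded. The function $v=\max(\phi,1)$ satisfies $-\Delta v\le Cv$ weakly and is bounded in $L^6$, so $\phi\le C$ by Moser iteration. It follows that $-\Delta\phi+C\phi\ge0$ and $\int\phi\ge1/C$. The weak Harnack inequality gives $\phi\ge1/C$. Then $\Delta\phi$ is bounded, and so is $d\phi$.

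In both cases (17) with $m=5$, divided by $\nu$, bounds $\|\phi\|_5$. This bounds $\|\log\phi\|_{C^3}$, $\|\gamma\|_5$ and $R_\gamma$.

Integration of (16) gives $c=3k+\int R_\gamma N\,dV_\gamma=3k+O(1)$. For large $k$ the maximum principle gives $N=1+O(1/k)$. For bounded $k$, the inequality $-\Delta N\le c$ and Green's representation give $N\le C$. In either case $N$ and $\Delta N$ are bounded, hence so is $\|N\|_{C^1}$. Now (18) with $m=4$ bounds $\|N\|_{C^3}$. Lemma 3 is proved.

\bigskip

We can now prove Theorem 1. The method is to interpolate between a crude high norm and sharp low norms, as in work on cosmological singularities [22]. Suppose that on some interval starting at $t_0$:
\begin{equation}
S+e^\tau\|W\|_{C^1}\le A. \tag{22}
\end{equation}
Below, $C$ may depend on $A$ and $B$, while $C_0$ depends only on $B$. Neither depends on $\ell$ or on the interval. Put $\delta=1/10$.

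Since $N>0$ and $X_{100}(t_0)\le B\ell$, Lemma 2 bounds $h,\phi,N$ in $H^{101}$ by $C\ell$. Interpolation with (22) bounds them in $C^8$ by $C\ell^\delta$. Integrating the equation for $W$, and interpolating between (8) and (20) for $W_0$, we get:
\begin{equation}
\|W-e^{-3\tau}W_0\|_{C^6}\le C\ell^\delta e^{-2t},\qquad \|W_0\|_{C^6}\le C\ell^{\delta-1}\nu_0^{1/2}. \tag{23}
\end{equation}
In particular $e^\tau\|W\|_{C^1}\le C_0$ for large $\ell$. Squaring, we obtain
\[
\|F-e^{-4\tau}F_0\|_{C^6}\le C\ell^{2\delta-1}\big(1+e^{-3\tau}\nu_0^{1/2}\big).
\]
Here $F_0=R_{\gamma_0}+2k_0$. So, with $\mu=2k_0e^{-4\tau}$ and $\ell$ large,
\[
\|F-\mu\|_{C^6}\le C_0(1+\mu)^{1/2}.
\]
As $F\ge0$, this gives the second condition in (21). With (20) it also gives $\nu\ge\nu_0e^{-4\tau}/C$, and therefore $\nu^{-1}\le\nu^{-1/2}\le Ce^{2\tau}\nu_0^{-1/2}$.

Next write (16) as
\[
3k(N-1)=\Delta_\gamma N-R_\gamma N+\int R_\gamma N\,dV_\gamma .
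\]
It follows that $\|N-1\|_{C^6}\le C\ell^\delta/\nu$. Integrating $\partial_t\phi^{-6}=-3(N-1)\phi^{-6}$, we get:
\begin{equation}
\|N\phi^{-6}-1\|_{C^6}\le C\ell^{2\delta}e^{2\tau}\nu_0^{-1/2}. \tag{24}
\end{equation}
The factor $\nu_0^{-1/2}$ here cancels the factor $\nu_0^{1/2}$ in (23): when the shear is large, the lapse is nearly uniform. Hence
\[
\|N\phi^{-6}W-e^{-3\tau}W_0\|_{C^6}\le C\ell^{3\delta-1}e^{-\tau}.
\]
The equation for $h$ in (14) now gives, in $C^6$ and uniformly in $\tau$:
\begin{equation}
h=\gamma_0\exp\{\tfrac23(1-e^{-3\tau})\Sigma_0\}+O(\ell^{-7/10}). \tag{25}
\end{equation}
The leading term is of the kind found in the formal gradient expansion [23]. For large $\ell$, (25) gives the first condition in (21).

By Lemma 3, the left side of (22) is at most $C_0+C_1$, which does not depend on $A$. The same bound holds at $t_0$, where (21) follows directly from (8). Choose $A=2(C_0+C_1)$ and then $\ell_0$. By continuity, (22) holds as long as the solution exists. By Lemmas 1 and 2, it exists for all $t\ge t_0$.

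To obtain (9), fix one solution. By (19), all derivatives of $h,\phi,N$ are bounded for all time. Then (14) gives $W=O(e^{-2t})$ in every $C^j$. So $Q=O(e^{-2t})$ and $k$ is bounded. Equation (16) can be written as
\[
(-\Delta_\gamma+k)(N-1)=c-k-QN,\qquad c-k=\int QN\,dV_\gamma .
\]
Hence $N-1=O(e^{-2t})$, and $\partial_t\gamma=2(N-1)\gamma+2N\gamma\Sigma=O(e^{-2t})$. Thus $\gamma$ converges at this rate. The relation $R_\gamma=Q-2k$ shows that $R_\infty$ is constant and that $k$ and $c$ equal $-R_\infty/2+O(e^{-2t})$. The rest of (9) follows from:
\begin{equation}
\rho=3-ke^{-2t},\qquad \rho+p=-\frac{2c}{3N}\,e^{-2t}. \tag{26}
\end{equation}

For completeness of a future directed causal geodesic with tangent $v$, put $E=-\mathbf g(v,u)$. At late times $1+\Sigma$ is positive, and the geodesic equation gives $d\log E/dt\le|dN|_g=O(e^{-3t})$. So $v(t)=E/N$ is bounded. Since $t\to\infty$ on every future inextendible causal curve, the affine parameter is unbounded. Theorem 1 is proved.

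\bigskip

Theorem 3 follows from the same estimates. Suppose that $\|\gamma-\bar\gamma\|_5+\|Q\|_5\le\eta_1$ and $e^\tau\|W\|_{C^1}\le1$, with $\eta_1$ small. Then $k$ is close to $-\bar R/2$. The spectral hypothesis says exactly that (16) is uniquely solvable for $\gamma=\bar\gamma$, $Q=0$, $k=-\bar R/2$. So (16) is uniformly invertible here, and $\|N-1\|_5+|c-k|\le C\|Q\|_5$. In particular $N>0$.

Since $\phi^6=dV_\gamma/dV_{\gamma_0}$, the quantity $S$ is bounded. So Lemma 2 and the first estimate in (23) apply. For large $\ell$ they give $\|W\|_{C^6}\le2\eta\ell^{-1}e^{-2\tau}$. Hence $\|Q\|_5+\|\partial_t\gamma\|_5\le C\eta e^{-2\tau}$, which improves our supposition if $\eta\ll\eta_1$. The solution is therefore global, and (9) and completeness follow as before. If $\bar R>0$, then $c<0$, and (26) gives $\rho>|p|$ for large $\ell$. Theorem 3 is proved.

\bigskip

To construct data we need a supply of transverse trace-free (TT) tensors.

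\medskip
\textbf{Lemma 4.} \emph{For any metric $h$ and any smooth $F>0$ there are smooth TT tensors $U_j$, uniformly bounded, with $|U_j|^2\to F$ weakly. There is also a TT tensor without zeros.}

\medskip
Write $F=\sum\chi_\alpha^2$, a finite sum with each $\chi_\alpha$ supported in a small ball. In that ball take a function $\theta_\alpha$ without critical points, and a unit symmetric trace-free tensor $e_\alpha$ annihilating $\nabla\theta_\alpha$. Scale the $\theta_\alpha$ so that the ranges of $|d\theta_\alpha|$ are disjoint. The tensors $U_j'=\sqrt2\sum\chi_\alpha e_\alpha\cos j\theta_\alpha$ then satisfy $|U_j'|^2\to F$ weakly. Their divergences are bounded and tend weakly to zero.

Solve $\dv(\nabla\xi_j)^\circ=\dv U_j'$, with $\xi_j$ orthogonal to the conformal Killing fields [21]. Then $\xi_j\to0$ weakly in $W^{2,4}$, hence strongly in $C^1$. So $U_j=U_j'-(\nabla\xi_j)^\circ$ has the required properties.

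A single such wave, with phase vanishing at a given point, approximates there any trace-free tensor with a kernel. These span all trace-free tensors. So some finite-dimensional space of TT tensors spans every fiber. The fibers have dimension $5>3$, and by Sard's theorem a generic member of this space has no zeros. Lemma 4 is proved.

It follows that Theorem 1 includes data with arbitrarily large shear in every conformal class. Take a TT tensor $W$ without zeros, any $\kappa>0$, and put $F=\ell^2|W|^2$, $k=\ell^2\kappa$. For large $\ell$, the differential equation in (15) has constant sub- and supersolutions independent of $\ell$. The gradient bound in the proof of Lemma 3 and estimate (17) bound the solution in every $H^m$. Thus $g_0=\ell^2\phi^4h$ and $\Sigma_0=\phi^{-6}W$ satisfy (8) with fixed $B$. Their volume is comparable to $\ell^3$, and $|\Sigma_0|^2=2\kappa+O(\ell^{-2})$.

\bigskip

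We turn to Theorem 2. For small shear and large $\ell$, the evolution follows a curve of solutions of (15). When $k<0$ such curves can have folds [24, 25]. We shall make one region of space reach a fold while a distant region does not. The density is common to both, and its reversal at the fold forces the distant region to stop expanding.

First we choose the geometry. By the construction of Ref.~26, the complement $M'$ of a ball in $M$ has a PSC metric that is a round cylinder near the boundary. Scale it so that $R\ge8$. Prolong the cylinder by a piece $0\le x\le L$, with $M'$ attached at $x=L$. At $x=0$ attach a ball $\Omega$ with metric $dy^2+r(y)^2g_{S^2}$, for which $R=2(1-r'^2)/r^2-4r''/r$. Let $r$ grow slowly to $3^{-1/2}$, stay at this value (where $R=6$) over a long stretch, and end in a smoothed hemisphere. Then $R>5$ on $\Omega$, and $\mathcal A=-\Delta+R$ has a Dirichlet eigenvalue below 7 there.

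Call the resulting metric $h$. The pieces $\Omega$ and $M'$ are fixed, and the constants below do not depend on $L$. The lowest eigenvalue $z$ of $\mathcal A$ on $M$ lies in $(5,7)$, so $R-z\ge1$ outside $\Omega$. The function $b$, equal to $\cosh(L-x)$ on the cylinder and to 1 on $M'$, satisfies $(\mathcal A-z)b\ge0$. Let $\psi>0$ be the ground state, with $\max\psi=1$. By the maximum principle, this maximum is attained in $\Omega$, and $\psi\le b/\cosh L$ outside $\Omega$. So the integrals of $\psi$, $\psi^2$ and $\psi^3$ lie between $1/C$ and $C$.

Put $k_0=-z/3$ and $F_0=R+2k_0>1/3$. Near $(\hat\phi,\hat k)=(1,k_0)$, consider the equations:
\begin{equation}
-8\Delta\hat\phi+R\hat\phi-F_0\hat\phi^{-7}+2\hat k\hat\phi^5=0,\qquad \int\psi(\hat\phi-1)=\lambda\int\psi^2. \tag{27}
\end{equation}
Their linearization is $(v,a)\mapsto(8(\mathcal A-z)v+2a,\int\psi v)$, acting from $C^{2,\alpha}\times\mathbb R$ to $C^{\alpha}\times\mathbb R$. It is invertible, and we claim that the inverse is bounded as $L\to\infty$.

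Integration against $\psi$ bounds $a$. If the claim failed, Schauder estimates would give a sequence with $\max|v|=1$, $(\mathcal A-z)v\to0$ and $\int\psi v\to0$. By the maximum principle, $\max|v|$ is attained in $\Omega$. In the limit we get a bounded solution $v\ne0$ of $(\mathcal A-z)v=0$ on $\Omega$ with an infinite cylinder attached. It is orthogonal to the positive limit of $\psi$. Comparison with $e^{-x}+\epsilon e^x$ shows that $v$ decays exponentially. This contradicts the simplicity of the ground state and proves the claim.

Thus (27) defines a curve of solutions on a fixed interval of $\lambda$, with uniformly bounded derivatives in $\lambda$, which we denote by primes. At $\lambda=0$ we have $\hat\phi'=\psi$, $\hat k'=0$, and:
\begin{equation}
8(\mathcal A-z)\hat\phi''+2\hat k''=(56F_0-40k_0)\psi^2. \tag{28}
\end{equation}
Integration against $\psi$ gives $\hat k''\ge1/C$. On $M'$ and for $x\ge L/2$, the right side of (28) is $O(e^{-L})$. So there $(\mathcal A-z)(\hat\phi''+c_1)\le0$ for some fixed $c_1>0$, and hence $\hat\phi''+c_1\le Cb/\cosh(L/2)$. Taylor's formula now gives, on $M'$,
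\[
\hat\phi'(\lambda)\le Ce^{-L/2}-c_1\lambda+C\lambda^2 .
\]
Fix a small $\lambda>0$, and then a large $L$, so that this is negative.

The volume $\int\hat\phi^6$ has positive derivative as long as $\hat\phi'\ge0$, because $\int\psi\hat\phi'>0$. It therefore has positive derivative a little longer. So there is an interval $[0,\lambda_1]$ on which this derivative is positive, and at whose end $\hat\phi'$ is negative somewhere. Rescale $h$ to unit volume, with $F_0$ and $\hat k$ scaled as curvatures, and put
\[
e^{3\tau}=\int\hat\phi^6dV_h,\qquad \phi=e^{-\tau/2}\hat\phi,\qquad k=e^{2\tau}\hat k .
\]
This is a path of solutions of (15) with $F=e^{-4\tau}F_0$, defined on an interval $0\le\tau\le T$.

Along the path, the linearization of (15) in $(\phi,k)$ is invertible. Indeed, the kernel of the linearized differential equation is spanned by the rescaled tangent to the curve (27), and this tangent changes the volume. By conformal covariance, the linearization is:
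\begin{equation}
(\tfrac12\phi N,\,a)\mapsto\Big(\phi^5\big[4(-\Delta_\gamma+Q+k)N+2a\big],\ 3\int N\,dV_\gamma\Big). \tag{29}
\end{equation}
So the lapse problem (16) is uniquely solvable along the path, and its solution is $N=2\,\partial_\tau\log\hat\phi$. This function is positive at $\tau=0$ and negative somewhere at $\tau=T$.

Next we replace $F_0$ by the square of a TT tensor. The sequence of Lemma 4 has $|U_j|^2\to F_0$ strongly in the Sobolev space $W^{-1,4}$. In three dimensions $W^{1,4}$ embeds in $C^0$ and acts on $W^{-1,4}$ by multiplication. So (15) is a smooth equation for $\phi\in W^{1,4}$ and $F\in W^{-1,4}$. Take $U=U_j$ with $j$ large. The implicit function theorem, applied along the compact path, gives a nearby path with $F=e^{-4\tau}|U|^2$, which is smooth by elliptic regularity. By (29), its lapse is uniformly close to the old one and has the same two sign properties. Finally, absorb the initial value of $\phi$ into $h$ and $U$ by a conformal change, so that the path starts from $\phi=1$. Denote the metric so obtained by $\gamma_0$.

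Now take the data $g_0=\ell^2\gamma_0$, $\Sigma_0=U/\ell$. They satisfy (5), and (8) with fixed $B$, and each $X_m(t_0)$ is independent of $\ell$. Solve (5) - (7) by Lemma 1, allowing $N$ to change sign. Suppose that, on part of $[0,T]$, we have $\|W\|_{C^1}\le1$, and $(h,F,\phi,k)$ stays within a small fixed distance of the path in $H^6\times H^4\times H^6\times\mathbb R$. Then (16) is uniformly invertible, and Lemma 2 bounds every $X_m$ independently of $\ell$. From (14) we get, in every $H^m$,
\[
W=e^{-3\tau}U/\ell+O(\ell^{-2}),\qquad h=\gamma_0+O(1/\ell),\qquad F=e^{-4\tau}|U|^2+O(1/\ell).
\]
By local uniqueness in the implicit function theorem, $\phi$, $k$ and $N$ are within $O(1/\ell)$ of their values on the path. For large $\ell$ this improves the supposition. So the solution exists on all of $[0,T]$, and its lapse has a first zero at some $\tau_*\in(0,T)$.

At this zero, (16) gives $c=-\Delta_\gamma N\le0$. If $c=0$, the strong maximum principle would give $N\equiv0$, which contradicts the normalization. So $c<0$. By (26), $\rho$ is bounded and $p\to+\infty$ along the flow line through the zero. Its proper time $\int N\,dt$ is finite. Theorem 2 is proved. The spacetime scalar curvature $\rho-3p$ diverges there, so the singularity is not an effect of coordinates. Pressure singularities at finite density are known in the exact Stephani models [27]; here they occur on every manifold with a PSC metric.

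\bigskip

Thus the analogy between DS and CC proposed in Ref.~2 has a precise range. When $M$ has no PSC metric, every pair satisfying (5) relaxes under sources of sufficiently large intensity. Indeed, a change of units to $\sigma=3$ puts it in $\mathcal D(B,\ell)$ with fixed $B$ and with $\ell$ proportional to the original intensity. The exponential solution of Ref.~2, on a flat torus of any size, is nonlinearly stable within our class of flows: by Lemma 1, nearby solutions survive until Theorem 1 applies.

The quasistationary regime assumed in Ref.~2 also follows. For dustlike matter $\rho$ is proportional to the number density $n$. The production rate $q=dn/ds+\sigma n$ then satisfies $q/(\sigma n)=-p/\rho=1+O(e^{-2t})$. In Theorem 1 we have $\rho+p\le0$, so the density rises to its steady value; for very large shear it starts negative. In Theorem 3 with $\bar R>0$ it falls to the steady value, and the dominant energy condition holds.

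When $M$ has a PSC metric, DS and CC can lead to different fates. The data of Theorem 2 have curvature within $O(1/\ell)$ of the de Sitter value. Read as vacuum data with a true CC equal to their initial density, they have a future complete development for large $\ell$ by Ref.~12. With DS they become singular after a bounded number of e-folds. Flows with vorticity, nonuniform density or a second matter component are not covered by these results.

\bigskip

\textbf{References}

\bigskip

[1] E. A. Novikov, Phys. Fluids \textbf{15}, L65 (2003)

[2] E. A. Novikov, arXiv:nlin/0511040

[3] E. A. Novikov, arXiv:nlin/0608050

[4] S. G. Chefranov and E. A. Novikov, arXiv:1012.0241

[5] I. Prigogine, J. Geheniau, E. Gunzig and P. Nardone, Gen. Rel. Grav. \textbf{21}, 767 (1989)

[6] M. O. Calv\~ao, J. A. S. Lima and I. Waga, Phys. Lett. A \textbf{162}, 223 (1992)

[7] J.-P. Uzan, arXiv:2612.44712

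[8] N. Afshordi, D. J. H. Chung and G. Geshnizjani, Phys. Rev. D \textbf{75}, 083513 (2007)

[9] J. Bhattacharyya, A. Coates, M. Colombo, A. E. G\"umr\"uk\c{c}\"uo\u{g}lu and T. P. Sotiriou, arXiv:1612.01824

[10] R. M. Wald, Phys. Rev. D \textbf{28}, 2118 (1983)

[11] H. Friedrich, Commun. Math. Phys. \textbf{107}, 587 (1986)

[12] H. Ringstr\"om, Invent. Math. \textbf{173}, 123 (2008)

[13] P. Mondal, arXiv:2502.11289

[14] J. D. Barrow and F. J. Tipler, Mon. Not. R. Astron. Soc. \textbf{216}, 395 (1985)

[15] M. Kleban and L. Senatore, JCAP \textbf{10}, 022 (2016)

[16] R. Schoen and S.-T. Yau, Ann. Math. \textbf{110}, 127 (1979)

[17] M. Gromov and H. B. Lawson, Publ. Math. IH\'ES \textbf{58}, 83 (1983)

[18] D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001; M. E. Taylor, Partial Differential Equations III, Springer, 2011

[19] G. Nagy, O. E. Ortiz and O. A. Reula, Phys. Rev. D \textbf{70}, 044012 (2004)

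[20] T. Kato, Arch. Rational Mech. Anal. \textbf{58}, 181 (1975)

[21] J. W. York, J. Math. Phys. \textbf{14}, 456 (1973)

[22] G. Fournodavlos, I. Rodnianski and J. Speck, J. Amer. Math. Soc. \textbf{36}, 827 (2023)

[23] D. S. Salopek and J. R. Bond, Phys. Rev. D \textbf{42}, 3936 (1990)

[24] B. Premoselli, Calc. Var. Partial Differential Equations \textbf{53}, 29 (2015)

[25] P. T. Chru\'sciel and R. Gicquaud, Ann. Henri Poincar\'e \textbf{18}, 643 (2017)

[26] M. Gromov and H. B. Lawson, Ann. Math. \textbf{111}, 423 (1980)

[27] A. Krasi\'nski, Inhomogeneous Cosmological Models, Cambridge University Press, 1997

\end{document}
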